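\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\BWT}{\mathit{BWT}}

\title{A Short Proof of the Hardness of BWT-runs Minimization\\ via Alphabet Reordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of runs in the Burrows-Wheeler Transform (BWT) of a text governs the size of several compressed indexes, and it depends on how the alphabet is ordered. Bentley, Gibney, and Thankachan proved that deciding whether some ordering achieves a given number of runs is NP-complete, and that minimizing this number is APX-hard. Their proof passes from a traveling salesperson problem to a problem on binary matrices, and then simulates the matrix inside the BWT of a text of quadratic length.

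We prove the same theorem, from the same starting problem, in one step. The text has a three-symbol word for each endpoint of each edge of a graph, and the analysis consists of two short counting arguments. The text has linear length, and hardness of approximation persists when no symbol occurs more than three times.
\end{abstract}

\section{Introduction and Related Work}

The Burrows-Wheeler Transform~\cite{BW94} rearranges a text so that symbols with similar contexts end up close together. To compute it, one terminates the text with a sentinel $\$$ that is smaller than every other symbol, sorts the circular shifts, and writes down the last symbol of each. On repetitive texts the result tends to have few \emph{runs}, that is, maximal stretches of one repeated symbol. Their number $r$ determines the space used by run-length compressed indexes~\cite{GNP20}.

The value of $r$ depends on the order of the alphabet. The text $banana\$$ is transformed into $annb\$aa$, with five runs, under $a<b<n$. Under $n<a<b$ it becomes $aaannb\$$, with four. Bentley, Gibney, and Thankachan~\cite{BGT} showed that the best ordering is hard to find, and even hard to approximate. The purpose of this paper is to give a simpler proof of their theorem.

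\medskip
\textbf{Related Work:}
The proof in~\cite{BGT} has two phases and eight lemmas. The first phase reduces (1,2)-TSP Path to ordering the columns of a padded incidence matrix. The second encodes a 1 in row $i$ and column $j$ by the word $10^{i+1}2C_j$ followed by a unique separator, and adds a filler word for each column. Exchange arguments show that an optimal ordering has five structural properties, under which part of the BWT simulates the matrix. We are not aware of a different proof. Later work includes heuristics for the problem~\cite{MCDMZ} and the hardness of alphabet reordering for minimizers~\cite{VALP}.

We keep two ingredients of~\cite{BGT}: the starting problem, and the device of ending each word with a vertex symbol and a unique separator. Ordering the members of a string collection to bring equal BWT symbols together also appears in~\cite{CBJR,CR19}, and in the algorithm of~\cite{BGT} for constrained orderings. The link between Hamiltonian paths and consecutive ones in a matrix goes back to Kou~\cite{Kou}.

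Our change is to replace the prefix $10^{i+1}2$, which names an edge in unary, by a single symbol belonging to that edge. Runs of different edges then cannot merge, and there are no runs of zeros to account for. We can therefore count runs one symbol at a time, under an arbitrary ordering. The matrix, its padding, the filler words, and the exchange arguments all become unnecessary.

\section{Problem Definitions and Our Results}

Throughout, a text $T$ includes its final sentinel, which every ordering places first. We write $N$ for the length of $T$ and $\sigma$ for its number of distinct symbols. Its transform under an ordering $\pi$ is $\BWT_\pi(T)$, and $\rho(S)$ is the number of runs of a string $S$.

\begin{problem}[Alphabet Ordering (AO)]
The input is a text $T$ and an integer $t$. Is $\rho(\BWT_\pi(T))\le t$ for some ordering $\pi$ of the alphabet? The minimization version asks for a $\pi$ with the fewest runs.
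\end{problem}

\begin{theorem}[Bentley, Gibney, and Thankachan~\cite{BGT}]
\label{thm:main}
AO is NP-complete, and its minimization version is APX-hard.
\end{theorem}

The new reduction also gives an explicit constant on a restricted class of texts.

\begin{corollary}
\label{cor:three}
It is NP-hard to approximate AO within any constant factor below $4033/4032$, even on texts in which no symbol occurs more than three times.
\end{corollary}

Since the text we build has linear length, running times transfer as follows.

\begin{corollary}
\label{cor:time}
A $2^{o(N)}$ time algorithm for AO yields a $2^{o(n+m)}$ time algorithm for Hamiltonian Path on graphs with $n$ vertices and $m$ edges.
\end{corollary}

The Exponential Time Hypothesis (ETH) excludes the latter algorithm (see~\cite[Chapter~14]{Cygan}). As $\sigma+\sqrt N\le 2N$, this recovers the statement in~\cite{BGT} that ETH excludes time $2^{o(\sigma+\sqrt N)}$ for AO. We phrase the corollary as a reduction because a recent preprint~\cite{AfterETH} announces a subexponential algorithm for Hamiltonian Path, which is incompatible with ETH. None of our proofs uses ETH or that preprint.

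\section{Preliminaries}

\subsection{Blocks}
Each entry of $\BWT_\pi(T)$ is an occurrence of a symbol in $T$, and the entries are sorted by what follows them cyclically in $T$. For a symbol $x$ of $T$, the \emph{$x$-block} consists of the entries that are followed by $x$. We need two facts, both immediate from the definition of lexicographic order.
\begin{itemize}
\item Each block is a nonempty interval of $\BWT_\pi(T)$, and the blocks appear in the order $\pi$.
\item Within the $x$-block, an entry followed by $xy$ comes before an entry followed by $xz$ whenever $y$ precedes $z$ in $\pi$.
\end{itemize}

\subsection{L-reductions}
An L-reduction~\cite{PY91} between minimization problems $A$ and $B$ consists of two polynomial time maps. One sends an instance $I$ of $A$ to an instance $I'$ of $B$. The other sends any solution $s'$ of $I'$ to a solution $s$ of $I$. For some constants $\alpha,\beta>0$ they must satisfy
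\[
\text{(i)}\ \ \OPT(I')\le\alpha\OPT(I),
\qquad
\text{(ii)}\ \ \mathrm{cost}(s)-\OPT(I)\le\beta\bigl(\mathrm{cost}(s')-\OPT(I')\bigr).
\]
As usual, APX-hardness is meant with respect to PTAS reductions. If $A$ is APX-hard and L-reduces to $B$, then $B$ is APX-hard (see~\cite{Cre97}).

\section{Hardness of Alphabet Ordering}

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and $m$ edges. For an ordering $P=(v_1,\dots,v_n)$ of $V$, let $m_1(P)$ be the number of edges of $G$ whose endpoints are consecutive in $P$. Give weight 1 to the edges of $G$ and weight 2 to all other pairs of vertices. Viewed as a path, $P$ then has weight
\[
w(P)=2(n-1)-m_1(P).
\]
The \textbf{(1,2)-TSP Path Problem} is to minimize $w(P)$, and we write $\OPT(G)$ for the minimum. Note that $\OPT(G)\ge n-1$, with equality exactly when $G$ has a Hamiltonian path. Like~\cite{BGT}, we start from a classical result.

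\begin{lemma}[Papadimitriou and Yannakakis~\cite{PY93}]
\label{lem:tsp}
For some constant $\Delta$, (1,2)-TSP Path is APX-hard on graphs $G$ of maximum degree at most $\Delta$.
\end{lemma}

The result in~\cite{PY93} concerns closed tours. Appendix~\ref{app:tours} records the routine passage to paths.

\subsection{The Reduction}

We use the edges and vertices of $G$ as symbols, together with a \emph{separator} $\$_{e,v}$ for each edge $e$ and each endpoint $v$ of $e$. The text is the following concatenation, with the edges taken in any order:
\[
T=\Bigl(\;\prod_{e=\{u,v\}\in E} e\;u\;\$_{e,u}\;\;e\;v\;\$_{e,v}\Bigr)\;\$ .
\]
Its length is $N=6m+1$. Each separator occurs once, each edge twice, and each vertex as often as its degree. In particular, isolated vertices are not symbols of $T$. Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\[
T=a\,1\,\$_{a,1}\;\;a\,2\,\$_{a,2}\;\;b\,2\,\$_{b,2}\;\;b\,3\,\$_{b,3}\;\;c\,1\,\$_{c,1}\;\;c\,3\,\$_{c,3}\;\;\$
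\]
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{r||c|cccccc|cc|cc|cc|cccccc}
\text{block} & \$ & \$_{c,1} & \$_{a,1} & \$_{a,2} & \$_{b,2} & \$_{b,3} & \$_{c,3} & 1 & 1 & 2 & 2 & 3 & 3 & a & a & b & b & c & c\\
\hline
\BWT & \$_{c,3} & 1 & 1 & 2 & 2 & 3 & 3 & c & a & a & b & b & c & \$ & \$_{a,1} & \$_{a,2} & \$_{b,2} & \$_{b,3} & \$_{c,1}
\end{array}
\]
\caption{The triangle with edges $a=\{1,2\}$, $b=\{2,3\}$, $c=\{1,3\}$, under the alphabet ordering that Lemma~\ref{lem:upper} builds from $P=(1,2,3)$. Every symbol forms one run except $c$, the edge that $P$ does not use.}
\label{fig:example}
\end{figure}

\subsection{Counting Runs}

\begin{lemma}
\label{lem:lower}
From any alphabet ordering $\pi$ one can compute in polynomial time a vertex ordering $P$ with $\rho(\BWT_\pi(T))\ge\sigma+m-m_1(P)$.
\end{lemma}

\begin{proof}
Let $P$ list the vertices in the order $\pi$, with any isolated vertices at the end. Each of the $\sigma$ symbols forms at least one run. Now let $e=\{u,v\}$ be one of the $m-m_1(P)$ edges whose endpoints are not consecutive in $P$. The symbol $e$ has exactly two occurrences, one in the $u$-block and one in the $v$-block. The block of a third vertex lies between them, so $e$ forms a second run.
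\end{proof}

\begin{lemma}
\label{lem:upper}
For any vertex ordering $P=(v_1,\dots,v_n)$ there is an alphabet ordering $\pi$ with $\rho(\BWT_\pi(T))\le\sigma+m-m_1(P)$.
\end{lemma}

\begin{proof}
Let $S_i$ be a list of the separators $\$_{e,v_i}$. If $\{v_{i-1},v_i\}$ is an edge, put its separator first in $S_i$. If $\{v_i,v_{i+1}\}$ is an edge, put its separator last. These are different edges, so the two demands do not conflict. Skipping isolated vertices, let $\pi$ be
\[
\$,\quad S_1,\dots,S_n,\quad v_1,\dots,v_n,\quad\text{the edges in any order.}
\]

The occurrences of $v_i$ are exactly the entries followed by a separator in $S_i$. These separators are consecutive in $\pi$, so every vertex symbol forms one run. So do the sentinel and each separator, since they occur only once.

The $v_i$-block contains the edges $e$ incident to $v_i$, in the order in which the separators $\$_{e,v_i}$ appear in $S_i$. Hence an edge $\{v_i,v_{i+1}\}$ is the last entry of the $v_i$-block and the first entry of the $v_{i+1}$-block. These blocks are adjacent, so this edge forms one run. Each of the other $m-m_1(P)$ edges occurs twice and so forms at most two runs.
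\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Put $K=\sigma+m-2(n-1)$, so that $\sigma+m-m_1(P)=w(P)+K$ for every $P$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, the least number of runs is
\begin{equation}
\label{eq:opt}
\OPT(T)=\OPT(G)+K.
\end{equation}
Thus $G$ has a Hamiltonian path if and only if $\OPT(T)\le n-1+K$. Hamiltonian Path is NP-complete~\cite{GJ79}, so AO is NP-hard. It is in NP because the BWT under a given ordering can be computed in polynomial time.

For APX-hardness, let $G$ have maximum degree at most $\Delta$. We check that $G\mapsto T$ and the map $\pi\mapsto P$ of Lemma~\ref{lem:lower} form an L-reduction. Condition~(i) holds because
\[
\OPT(T)\le N\le 3\Delta n+1\le(6\Delta+1)(n-1)\le(6\Delta+1)\OPT(G).
\]
Condition~(ii) holds with $\beta=1$ because Lemma~\ref{lem:lower} and~\eqref{eq:opt} give
\begin{equation}
\label{eq:error}
w(P)-\OPT(G)\le\rho(\BWT_\pi(T))-\OPT(T).
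\end{equation}
The theorem now follows from Lemma~\ref{lem:tsp}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:three}}]
Let $\tau$ be the least weight of a closed tour, so that $\tau\ge n$ and $\tau\ge\OPT(G)+1$. Karpinski and Schmied~\cite[Theorem~1]{KS} proved that approximating the best tour within any constant factor below $673/672$ is NP-hard when $G$ has maximum degree at most 3. For such a graph, no symbol occurs in $T$ more than three times. Also $\sigma\le n+3m+1$ and $m\le 3n/2$, which give $K\le5n+3$ and $\OPT(T)\le6\tau+2$.

Fix $\varepsilon<1/4032$. By~\eqref{eq:error}, a $(1+\varepsilon)$-approximate alphabet ordering gives a path of weight at most $\tau-1+\varepsilon(6\tau+2)$. Closing it gives a tour of weight at most $(1+6\varepsilon+2/n)\tau$. Since $6\varepsilon<1/672$, this ratio is bounded by a constant below $673/672$ once $n$ exceeds a constant. Smaller instances can be solved exactly.
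\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:time}}]
The proof of Theorem~\ref{thm:main} decides Hamiltonian Path with one instance of AO, built in polynomial time, of length $N=6m+1$.
\end{proof}

\section{Discussion and Open Problems}

Corollary~\ref{cor:three} is far from the $O(\log^2N)$ approximation ratio that every ordering achieves~\cite{BGT}. Our texts cannot close this gap, since under any ordering they have between $\sigma$ and $2\sigma$ runs. We do not know whether AO has a constant factor approximation.

A second question concerns symbol frequencies. AO is trivial when every symbol occurs once, and it is hard when three occurrences are allowed. With at most two occurrences our reduction encodes only disjoint paths and cycles, so it leaves that case undecided.

\appendix
\section{Tours and Paths}
\label{app:tours}

Papadimitriou and Yannakakis~\cite{PY93} show that finding a minimum closed tour with weights 1 and 2 is MAX SNP-hard, even when the edges of weight 1 form a graph of bounded degree. MAX SNP-hard problems are APX-hard~\cite{KMSV}. To obtain Lemma~\ref{lem:tsp}, keep the same graph $G$ and let $\tau\ge n$ be the least weight of a tour. Deleting an edge from an optimal tour shows that $\OPT(G)\le\tau-1$. A path of weight at most $(1+\varepsilon)\OPT(G)$ therefore closes into a tour of weight at most
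\[
(1+\varepsilon)(\tau-1)+2\le(1+\varepsilon+1/n)\,\tau .
\]
This is at most $(1+2\varepsilon)\tau$ when $n\ge1/\varepsilon$, and smaller instances can be solved by exhaustive search. Hence the tour problem PTAS-reduces to the path problem on the same graphs.

\end{document}
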